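# Response solutions of fully nonlinear Schrödinger equations: existence without symmetry on the circle, non-existence on the two-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feola and Procesi constructed quasi-periodic solutions of forced fully nonlinear Schrödinger equations on the circle, assuming parity and reversibility. We remove both assumptions. We keep only two conditions on the derivative terms, and show that neither can be dropped. The solutions are linearly stable in the case of Feola and Procesi, and also for Hamiltonian nonlinearities, with no non-degeneracy condition. We then prove that the theorem is false in space dimension two, already for a linear Hamiltonian perturbation of first order.

## 1. Introduction

Consider
$$
iu_t=u_{xx}-\mathsf m u+\varepsilon f(\lambda\omega t,x,u,u_x,u_{xx}),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1}
$$
Here $\mathsf m\in\mathbb R$ and $\lambda\in[\frac12,\frac32]$. The vector $\omega\in\mathbb R^d$ is fixed, with $|\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}$ for $\ell\in\mathbb Z^d\setminus\{0\}$. The function $f(\varphi,x,z_0,z_1,z_2)$ is $C^q$ in the real sense on $\mathbb T^{d+1}\times\mathbb C^3$, with Wirtinger derivatives $f_{z_k},f_{\bar z_k}$. A *response solution* is a solution $u(\lambda\omega t,x)$ with $u$ defined on $\mathbb T^{d+1}$.

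Three structures appear in the literature:

- **(P)** Parity: $f(\varphi,-x,-z_0,z_1,-z_2)=-f(\varphi,x,z)$.
- **(R)** Reversibility: $f(-\varphi,x,z)=\overline{f(\varphi,x,\bar z)}$.
- **(H)** Hamiltonian form: $f=\frac{d}{dx}G_{\bar z_1}-G_{\bar z_0}$ with $G(\varphi,x,z_0,z_1)$ real.

### Known results

Feola and Procesi [FP], building on Baldi, Berti and Montalto [BBM], assume $\mathsf m=0$, (P), (R) and $f_{z_2}\in\mathbb R\setminus\{0\}$. They obtain small, odd, linearly stable response solutions for a set of $\lambda$ of asymptotically full measure. Oddness makes the spectrum simple. Their autonomous result [FP2] also uses symmetry to avoid double eigenvalues.

Feola [F] treats double eigenvalues under (H). He lets the whole frequency vector vary. He also assumes that the average of a first-order coefficient of $f$ at $z=0$ is nonzero, which is used to split the eigenvalues. To my knowledge, [FP] and [F] are the best results for (1).

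On higher-dimensional tori, Berti and Bolle [BB] obtain response solutions for Hamiltonian nonlinearities without derivatives. The problem with derivatives is called completely open in [FP]. Later positive results concern special structures:

- the Kirchhoff equation [CM];
- time-periodic forcing with a fractional derivative [YY1];
- translation-invariant equations with at most as many frequencies as space dimensions [YY2].

### New results

We work in one of two settings. In the *periodic setting* all functions are allowed, and $J=\{0,1,2,\dots\}$. In the *odd setting* $f$ satisfies (P), the unknowns are odd in $x$, and $J=\{1,2,\dots\}$. Given a function $v(x)$, put
$$
C_k=\varepsilon\begin{pmatrix}f_{z_k}&f_{\bar z_k}\\ \overline{f_{\bar z_k}}&\overline{f_{z_k}}\end{pmatrix}(\varphi,x,v,v_x,v_{xx}),\qquad k=0,1,2 .
$$
Our assumptions are:

- **(A0)** $j^2+k^2+2\mathsf m\neq0$ for all $j,k\in J$.
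- **(A1)** $f_{z_2}$ is real.
- **(A2)** $\int_{\mathbb T}\operatorname{tr}\big((1+C_2)^{-1}C_1\big)\,dx=0$ for all $\varphi$, all small $\varepsilon$, and all allowed $v$ that are small in $C^2$.

Condition (A0) excludes a discrete set of masses. It holds for $\mathsf m>0$, and for $\mathsf m=0$ in the odd setting. If $f$ does not depend on $z_2$, then (A2) is the Mizohata-type condition $\int\operatorname{Re}f_{z_1}dx=0$. Condition (A2) is automatic in three cases.

1. In the odd setting, $C_2$ is even and $C_1$ is odd in $x$.
2. Under (H), the operator $\sum C_k\partial_x^k$ is symmetric. So (A1) holds and $C_1+C_1^*=2\partial_xC_2$. The trace in (A2) is real, and therefore equals $\partial_x\log\det(1+C_2)$.
3. If $f$ does not depend on $z_1$, then $C_1=0$.

**Theorem 1.** For every integer $r\ge2$ there are $q$ and $c>0$, depending only on $d,\tau,r$, with the following property. Let $f\in C^q$, assume (A0)–(A2), and let $\varepsilon>0$ be small enough. Then there is a compact set $\mathcal C_\varepsilon\subset[\frac12,\frac32]$ of measure at least $1-\varepsilon^c$ such that, for $\lambda\in\mathcal C_\varepsilon$:

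**(a)** Equation (1) has a response solution with $\|u\|_{C^r}\le\varepsilon^c$. If $f\in C^\infty$, then $u\in C^\infty$.

**(b)** The linearized equation for $(h,\bar h)$ splits into independent linear ODEs of dimension at most two. The splitting uses a quasi-periodic change of time and a quasi-periodic linear change of variables, bounded with its inverse on $H^r(\mathbb T)$. In the odd setting the ODEs are scalar and have constant coefficients.

**(c)** If (H) holds, or if (R) holds in the odd setting, then solutions of the linearized equation satisfy $\sup_t\|h(t)\|_{H^r}\le C\|h(0)\|_{H^r}$.

Theorem 1 contains the main theorem of [FP], and shows that (R) is not needed there for existence. For masses satisfying (A0), it removes the non-degeneracy hypothesis of [F] and uses one parameter instead of $d$. It also covers equations with none of (P), (R), (H), such as $f=|u_{xx}|^2u_{xx}+g(\varphi,x,u)$ with arbitrary smooth $g$. Some structure is needed in (c), as $f=iu$ shows.

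The next two results show the limits of the theorem.

**Proposition 2.** There is a smooth $g(\varphi_1,x)$ such that, for each of
$$
f=\omega_1\sin\varphi_1\,u_x+g,\qquad f=-i\omega_1\sin\varphi_1\,u_{xx}+g,
$$
equation (1) has no response solution in $L^2(\mathbb T^{d+1})$ for any $\varepsilon>0$ and any $\lambda$. The first $f$ satisfies (A1). The second satisfies (A2), (P) and (R).

**Theorem 3.** Let $d\ge2$ and $\mathsf m\in\mathbb R$. There are a smooth real vector field $A(\varphi,x)$, divergence-free in $x\in\mathbb T^2$, and a smooth function $g(\varphi,x)$ with the following property. For almost every $(\varepsilon,\lambda)\in(0,\frac1{20}]\times[\frac12,\frac32]$, the Hamiltonian equation
$$
iu_t=\Delta u-\mathsf m u+\varepsilon\big(iA(\lambda\omega t,x)\cdot\nabla u+g(\lambda\omega t,x)\big)
$$
has no response solution in $L^2(\mathbb T^{d+2})$.

Averaging over extra variables gives the same statement in every space dimension $\ge2$. So Theorem 1 does not extend to higher dimension, and [BB] does not extend to general nonlinearities with one derivative.

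### Method and credit

The regularization in §3 follows [IPT, BBM, FP]. The new difficulty lies in the blocks spanned by $e^{\pm ijx}$. They need not be normal, and a resonance inside a block need not be removable by varying $\lambda$. We use a dichotomy:

- If the resonance is transversal in $\lambda$ at some order $\le4$, we exclude it.
- Otherwise we keep it and rotate it away, as in Moser–Pöschel [MP] and Eliasson [E]. The lack of transversality then preserves the $C^4$ bounds needed for later measure estimates.

Theorem 3 uses the Chern number mechanism known in physics as topological frequency conversion [MRH], together with the superadiabatic iteration of [Be, N].

## 2. Notation

Put $\xi=1/\lambda\in[\frac23,2]$, $D=-i\partial_x$ and $\mathcal D=i\omega\cdot\partial_\varphi$. We must solve
$$
F(u):=\mathcal Du+\xi\big(D^2u+\mathsf m u-\varepsilon f(\varphi,x,u,u_x,u_{xx})\big)=0 .
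$$
With $E=\operatorname{diag}(1,-1)$ and $A=1+C_2$, we have $(F'(u)h,-\overline{F'(u)h})=L(u)(h,\bar h)$, where
$$
L(u)=\mathcal D+\xi E\,(AD^2-iC_1D+\mathsf m-C_0).
$$
This operator anticommutes with the conjugation $\mathcal J(h_1,h_2)=(\bar h_2,\bar h_1)$.

For $a=(\sigma,j)\in\{\pm1\}\times J$, the *block* $\mathcal H_a$ is the span of $e^{\pm ijx}$ in the component where $E=\sigma$. In the odd setting it is the span of $\sin jx$. Put $e_a=\sigma(j^2+\mathsf m)$ and $\langle a\rangle=1+j$. We add a dummy index $o$, with $\mathcal H_o=\mathbb C$, $e_o=0$ and $\langle o\rangle=1$. By (A0),
$$
|e_a-e_b|\ge C^{-1}(\langle a\rangle+\langle b\rangle)\qquad(a\ne b). \tag{2}
$$

Let $\Pi_N$ be the projection onto trigonometric polynomials in $(\varphi,x)$ of degree $\le N$. For functions depending on $\xi$ in an interval $I$, set
$$
\|v\|_s=\max_{k\le5}\sup_I\|\partial_\xi^kv\|_{H^s(\mathbb T^{d+1})}.
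$$
For operators $X(\xi;\varphi)$ on $L^2(\mathbb T;\mathbb C^2)$ we use the algebra norm
$$
|X|_K=\sum_{\ell\in\mathbb Z^d}e^{|\ell|/K}\sum_{k\le5}\frac1{k!}\sup_I\|\partial_\xi^k\hat X(\ell)\|.
$$
We call $X$ *$K$-finite* if its Fourier entries $\hat X_{jj'}(\ell)$ vanish unless $|j|,|j'|\le K$. The truncation $\Gamma_KX$ keeps the entries with $|\ell|,|j|,|j'|\le K$. The norms $C^4$ and $C^5$ refer to the variable $\xi$. Constants never depend on $I$.

## 3. Regularization

**Proposition 4.** For every $M\ge4$ there is $s\ge M+d+3$ such that the following holds if $q\ge s+7$ and $\varepsilon,\|u\|_s$ are small. There are invertible operators $\mathcal V_1,\mathcal V_2$ with
$$
L(u)\mathcal V_2=\mathcal V_1(\mathcal D+\Lambda+R),
$$
such that:

(i) $\Lambda$ is a diagonal Fourier multiplier in $x$, independent of $\varphi$. On $\mathcal H_a$ it equals $\mu e_a+\Lambda_a'$, with $\|\mu-\xi\|_{C^5}\le C\varepsilon$ and $\|\Lambda'_a\|_{C^5}\le C\varepsilon\langle a\rangle$.

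(ii) $\sum_{\ell,j,j'}(1+|\ell|+|j|+|j'|)^M\|\hat R_{jj'}(\ell)\|_{C^5}\le C\varepsilon$.

(iii) The quantities $\mu$, $\Lambda_a'/\langle a\rangle$ and $R$ are Lipschitz in $u$, from $\|\cdot\|_s$ to these norms.

(iv) For fixed $\xi$, the operators $\mathcal V_i^{\pm1}$ are bounded on $H^k(\mathbb T^{d+1})$ for $0\le k\le M$, and $\|\Pi_{CN}^\perp\mathcal V_i^{\pm1}\Pi_N\|_{L^2\to L^2}\le CN^{-M}$.

(v) Along $\varphi=\omega t$, the operator $\mathcal V_2$ acts as $v\mapsto\mathcal W(\omega t)v(t+\theta_2(\omega t))$ and conjugates the corresponding evolution equations. The operators $\mathcal W(\varphi)^{\pm1}$ are uniformly bounded on $H^k(\mathbb T)$ for $0\le k\le M$, and $\mathcal W^*E\mathcal W=E+O(\varepsilon)$ on $L^2$.

The same holds for a single value of $\xi$, with no $\xi$-derivatives in the norms.

*Proof.* Every function below is obtained from $\xi$ and the $C_k$ by finitely many operations. These are products, composition with smooth functions, composition with and inversion of diffeomorphisms near the identity, averages, $D^{-1}$ and $\mathcal D^{-1}$. Each is Lipschitz on bounded sets, with a finite loss of derivatives in $(\varphi,x)$. When all $C_k$ vanish, all the transformations are the identity. So for large $s$, every function is Lipschitz in $u$ and $O(\varepsilon)$-close to its unperturbed value, in as many derivatives as we need.

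*Top orders.* Write the current operator as $\mathcal D+P_2D^2+P_1D+P_0$. By (A1), $(EA)^2=\rho^2$ with $\rho=\sqrt{\det A}>0$. We make three transformations, choosing $\theta_1,\theta_2$ with zero mean.

1. Conjugate by $S=\frac12(1+\rho^{-1}EAE)$. Since $EAS=\rho SE$, we get $P_2=\xi\rho E$.
2. Conjugate by $h\mapsto h(\varphi,x+\theta_1(\varphi,x))$, where $1+\partial_x\theta_1=\rho^{-1/2}/\langle\rho^{-1/2}\rangle_x$. We get $P_2=\nu(\varphi)E$ with $\nu>0$.
3. Let $\mu$ be the mean of $\nu$, and solve $1+\omega\cdot\partial_\varphi\theta_2=\nu/\mu$. Multiply by $\mu/\nu$ and conjugate by $h\mapsto h(\varphi+\omega\theta_2(\varphi),x)$. We get $P_2=\mu E$.

By (A2), $\int\operatorname{tr}(P_2^{-1}P_1)dx=0$ initially. The first transformation adds $2D\log\det S$ to the integrand. The second adds, in the old variable, $2D\log(1+\partial_x\theta_1)$ and a multiple of $\operatorname{tr}P_2^{-1}=0$. The third only reparametrizes $\varphi$. Hence the integral still vanishes.

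This says that the two diagonal entries of $P_1$ have the same $x$-average $p(\varphi)$. All three transformations commute with $\mathcal J$, so these entries are complex conjugates. Thus $p$ is real. A translation $x\mapsto x+\theta_3(\varphi)$ subtracts $\omega\cdot\partial_\varphi\theta_3$ from $P_1$, and we use it to make $p$ constant. Call the resulting differential operator $L_*$.

*Lower orders.* We work with formal series $\sum c_k(\varphi,x)D^k$ and treat $k=1,0,\dots,-M-1$ in turn. Suppose the terms of order $>k$ are constant and diagonal. We use the following conjugations, in which $1+wD^0$ is to be read as $e^w$.

- Conjugation by $1+wD^{k-2}$, with $w$ off-diagonal, adds $2\mu Ew$ to $c_k$. This makes $c_k$ diagonal.
- Conjugation by $1+wD^{k-1}$, with $w$ diagonal, adds $2\mu E(Dw)$. This replaces $c_k$ by its $x$-average, which for $k=1$ is the constant $p$.
- For $k\le0$, conjugation by $1+w(\varphi)D^k$, with $w$ diagonal, adds $\mathcal Dw$. This makes $c_k$ constant.

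None of them changes the terms of higher order. Let $\Lambda$ be the sum of the constant terms obtained. Let $W=\sum_{k=0}^{M+3}W_kD^{-k}$ be the truncated product of the conjugations. Interpret negative powers of $D$ as zero on constants.

Since $L_*$ is differential and $\Lambda$ is a multiplier, the formal computation of
$$
R'=L_*W-W(\mathcal D+\Lambda)
$$
is exact on $e^{ijx}$ for $j\neq0$. So $R'$ is a finite sum of terms $c(\varphi,x)D^{-k}$ with $k\ge M+2$, plus a term acting on the zero mode. All its coefficients are $O(\varepsilon)$.

In the algebra norm $\sum_{\ell,m}(1+|\ell|+|m|)^M\sup_{j-j'=m}\|\hat X_{jj'}(\ell)\|_{C^5}$, both $W-1$ and $R'\langle D\rangle^{M+2}$ are $O(\varepsilon)$. Hence $W$ is invertible in this algebra, and (i)–(iii) hold with $R=W^{-1}R'$.

Let $\mathcal V_2$ be the product of all the conjugations. Let $\mathcal V_1$ be the same product with the factor $\nu/\mu$ inserted. Boundedness and (v) follow factor by factor. Note that the changes of the variable $x$ commute with $E$ and have Jacobian $1+O(\varepsilon)$.

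It also suffices to prove the last bound in (iv) for each factor. For multiplications and $W^{\pm1}$ it follows from the algebra norm above. For a diffeomorphism $\psi$ near the identity, the matrix entries are $\int e^{i(k\cdot\psi(y)-k'\cdot y)}dy$. When $|k|\le N$ and $|k'|>2N$, the phase has gradient at least $|k'|/C$. Repeated integration by parts gives the bound.

In the odd setting, $S$ is even, $\theta_1$ is odd in $x$, $p=\theta_3=0$, and each coefficient of $D^k$ has the parity of $k$. So all operators preserve odd functions. ∎

## 4. The iteration

### Constants and inductive statement

The symbol $K^{O(1)}$ denotes a power of $K$ whose exponent depends **only on $d$ and $\tau$**. Finitely many such exponents occur. Multiplicative constants are absorbed by taking $K$ large.

Choose an integer $\chi$ large compared with these exponents, and an integer $\beta$ large compared with them and with $r$. Put $M=\chi(\beta+1)$, take $s$ from Proposition 4, and set
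$$
\alpha=3s+7\chi+M,\qquad p=\chi(\alpha+5),\qquad q=5+p(\alpha+p+2),
$$
$$
K_0=\lfloor\varepsilon^{-1/(\alpha+1)}\rfloor,\qquad K_{n+1}=K_n^\chi,\qquad \delta_n=K_0^{-1}+\sum_{m<n}K_m^{-1}.
$$

We construct subfamilies $\mathcal I_n$ of the partition of $[\frac23,2]$ into $2K_n$ equal closed intervals. On each $I\in\mathcal I_n$ the following will hold, with $K=K_n$.

**(I1)** There is a trigonometric polynomial $u_n$ of degree $\le K$ with $\|F(u_n)\|_0\le K^{-\alpha}$. If $n\ge1$, then $\|u_n-u_{n-1}\|_s\le K_{n-1}^{-M}$.

**(I2)** For $\Lambda=\Lambda(u_n)$ and $R=R(u_n)$,
$$
\Phi^{-1}(\mathcal D+\Lambda+\Gamma_KR)\Phi=\mathcal D+\mathcal N+Q,\qquad\mathcal N=\Lambda+Z.
$$
Here $\Phi-1$, $Z$ and $Q$ are $K$-finite, and $Z$ is block diagonal and independent of $\varphi$. Moreover $|\Phi^{\pm1}|_K\le K$, $|Z|_K\le K$ and $|Q|_K\le K^{-\beta}$.

**(I3)** The blocks of $\mathcal N$ are $\mathcal N_a=(\mu e_a+c_a+t_a)\mathrm{Id}+Y_a$. Here $c_a$ is a real constant, $\operatorname{tr}Y_a=0$, and $\|t_a\|_{C^4}+\|Y_a\|_{C^4}\le\delta_n\langle a\rangle$.

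For $n=0$ take all intervals, $u_0=0$, $\Phi=1$, $Z=0$ and $Q=\Gamma_{K_0}R$. Now assume (I1)–(I3) at stage $n$, and put
$$
K_+=K^\chi,\qquad\eta=K^{-16(d+\tau+3)},\qquad\mathcal N_o=0 .
$$

### Step 1. Choice of parameters

We use the classical sublevel estimate. If a real function on an interval satisfies $|g^{(k)}|\ge\vartheta$, then $\{|g|\le\eta\}$ has measure at most $C_k(\eta/\vartheta)^{1/k}$.

On $\operatorname{Hom}(\mathcal H_b,\mathcal H_a)$, which has dimension $k\le4$, define
$$
\operatorname{ad}_{ab\ell}X=-(\omega\cdot\ell)X+\mathcal N_aX-X\mathcal N_b .
$$

*Different blocks.* Let $a\ne b$ have indices $j\le K^4$, allowing $b=o$, and let $|\ell|\le K^4$. By (2) and (I3),
$$
\operatorname{ad}_{ab\ell}=(e_a-e_b)\big((\xi-c)\mathrm{Id}+B(\xi)\big),\qquad\|B\|_{C^4}\le C/K_0,
$$
with a real constant $c$. If $|c|>4$, the inverse is bounded. Otherwise the determinant $g$ of the bracket satisfies $\partial_\xi^k\operatorname{Re}g\ge\frac12$, and we exclude the set $\{|g|\le\eta\}$. Summing over $I,a,b,\ell$, we exclude measure at most $CK^{4d+9}\eta^{1/4}$.

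*One block.* Let $\dim\mathcal H_a=2$, $j\le K$ and $0<|\ell|\le K^2$. Put
$$
g_{a\ell}=-\frac{4\det Y_a}{(\omega\cdot\ell)^2}-1 .
$$
By (I2) and Proposition 4(i), $\|Y_a\|_{C^5}\le CK$. Hence $\|g_{a\ell}\|_{C^5}\le CK^{4\tau+2}$. We exclude the points where
$$
|g_{a\ell}|\le\eta\quad\text{and}\quad\max_{1\le k\le4}|g_{a\ell}^{(k)}|\ge K^{-1}. \tag{3}
$$
Cut $I$ into pieces of length comparable to $K^{-4\tau-3}/C'$, with $C'$ large. On a piece that meets the set (3), the real or imaginary part of some $g_{a\ell}^{(k)}$ stays above $1/(4K)$ in modulus. So these exclusions have total measure at most $CK^{2d+4\tau+4}(K\eta)^{1/4}$.

Altogether we exclude measure at most $1/K$. Let $\mathcal I_{n+1}$ consist of the subintervals of members of $\mathcal I_n$ that contain a non-excluded point. The measure lost is at most $1/K$.

Fix $I'\in\mathcal I_{n+1}$. From now on all norms are taken on $I'$. Since $\chi$ is large, the determinants $g$ and the functions $g_{a\ell}^{(k)}$, $k\le4$, vary by less than $\eta/2$ on $I'$. Cramer's rule gives, for the indices above,
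$$
\|\operatorname{ad}_{ab\ell}^{-1}\|_{C^5}\le K^{O(1)}\qquad(a\neq b). \tag{4}
$$
Moreover each $g_{a\ell}$ satisfies either $|g_{a\ell}|\ge\eta/2$ on $I'$, or
$$
\sup_{I'}|g_{a\ell}|\le2\eta,\qquad\|g_{a\ell}\|_{C^4}\le C/K. \tag{5}
$$
If (5) holds for some $\ell$, we call the block $a$ *resonant* and fix one such $\ell=\ell_a$.

### Step 2. An approximate inverse

Fix $\xi_*\in I'$, and let $F_*'$ be $F'(u_n)$ at $\xi_*$.

*Claim.* There is a constant $C_*$ with the following property. For $K^2\le N\le K^3$ there is a real-linear map $T_N$, from polynomials of degree $\le N$ to polynomials of degree $\le C_*N$, with
$$
\|T_Ng\|_{L^2}\le K^{O(1)}\|g\|_{L^2},\qquad\|F_*'T_Ng-g\|_{L^2}\le K^{-2}\|g\|_{L^2}. \tag{6}
$$

By (4) with $b=o$, the operator $\mathcal G=(\mathcal D+\mathcal N)^{-1}\Pi_{K^4}$ has norm $K^{O(1)}$. Put $\mathcal T=\mathcal V_2\Phi\mathcal G\Phi^{-1}\mathcal V_1^{-1}$. Then $\|\mathcal T\|_{L^2\to H^4}\le K^{O(1)}$, and
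$$
L\mathcal T-1=\mathcal V_1\big[-\Phi\Pi_{K^4}^\perp+\Phi Q\mathcal G+(R-\Gamma_KR)\Phi\mathcal G\big]\Phi^{-1}\mathcal V_1^{-1}.
$$
For $N'\ge K^2$, (I2) gives $\|\Pi_{2N'}^\perp\Phi^{\pm1}\Pi_{N'}\|\le Ke^{-K}$. Also, $\mathcal G$ commutes with $\Pi_{N'}$. Together with Proposition 4(ii) and (iv), this gives, on $L^2$,
$$
\|(L\mathcal T-1)\Pi_N\|+\|\Pi_{C_*N}^\perp\mathcal T\Pi_N\|\le K^{O(1)-\beta}.
$$
Interpolation between $L^2$ and $H^4$ gives $\|L\Pi_{C_*N}^\perp\mathcal T\Pi_N\|\le K^{O(1)-\beta/2}$.

Now write $\Pi_{C_*N}\mathcal T(g,-\bar g)=(h_1,h_2)$ and put $T_Ng=\frac12(h_1+\bar h_2)$. Since $L\mathcal J=-\mathcal JL$, (6) follows.

If (R) holds, $F$ commutes with $\mathcal Ru=\overline{u(-\varphi,x)}$. We then replace $T_N$ by $\frac12(T_N+\mathcal RT_N\mathcal R)$. Inductively, all iterates are $\mathcal R$-invariant and (6) is preserved.

### Step 3. The new approximate solution

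Put $N_i=K^{2+i/p}$ and $N_i'=N_{i+1}/C_*$. Starting from $v_0=u_n$, define for $0\le i<p$
$$
r_i=F(v_i),\qquad h_i=-T_{N_i'}\Pi_{N_i'}r_i,\qquad v_{i+1}=v_i+h_i .
$$
Then $v_i$ has degree $\le N_i$. We use the scaled norm
$$
[v]=\max_{k\le5}K_+^{-k}\sup_{I'}\|\partial_\xi^kv\|_{L^2},\qquad[v]\le\|v\|_0\le K_+^5[v].
$$
Since $T_N$ and $F'_*$ do not depend on $\xi$, (6) also holds in this norm.

We show by induction that $[F(v_i)]\le K^{-\alpha-i}$ for $i\le p$. Suppose this is known up to some $i<p$. For $m\le i$,
$$
\|h_m\|_s\le K^{3s+5\chi+O(1)-\alpha}\le K^{-M-1}. \tag{7}
$$
We have
$$
F(v_{i+1})=\Pi_{N_i'}^\perp r_i+(1-F_*'T_{N_i'})\Pi_{N_i'}r_i+\int_0^1\big(F'(v_i+th_i)-F_*'\big)h_i\,dt .
$$

- Since $\|v_i\|_s$ is small, Bernstein's inequality and the chain rule give $\|r_i\|_{q-5}\le CN_i^{q-5}$. So the first term is at most $CK^{-(q-5)/p}=CK^{-\alpha-p-2}$.
- The second term is at most $K^{-2}[r_i]$, by (6).
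- The coefficients of $F'(v_i+th_i)-F_*'$ are $O(1/K_+)$, by (7) and $|I'|\le1/K_+$. Their $\xi$-derivatives are bounded, so they are also $O(1/K_+)$ after scaling. Since $h_i$ has degree $\le K^3$, the third term is at most $K^{O(1)-\chi}[r_i]\le K^{-2}[r_i]$.

This closes the induction. By (7) and the choice of $p$, the polynomial $u_{n+1}=v_p$ satisfies (I1).

### Step 4. The new normal form

On a resonant block put $g=g_{a\ell_a}$ and $\varrho=(\omega\cdot\ell_a)\sqrt{1+g}$. Then $Y_a^2=\varrho^2/4$. So
$$
P_a^\pm=\tfrac12\pm Y_a/\varrho
$$
are complementary eigenprojections of $Y_a$, with $C^5$ norms $K^{O(1)}$.

Split a $K$-finite operator as $V=\mathsf PV+V^{\rm nr}+V^>$. The part $V^>$ consists of the modes $|\ell|>K^2$. The part $\mathsf PV$ consists of:

- the components $\hat V_{aa}(0)$, for non-resonant $a$;
- the components $P_a^\sigma\hat V_{aa}(\ell)P_a^{\sigma'}e^{i\ell\cdot\varphi}$ with $\ell=\frac{\sigma-\sigma'}2\ell_a$, for resonant $a$ and $\sigma,\sigma'=\pm1$.

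On all the remaining components, $\operatorname{ad}$ has an inverse of $C^5$ norm $K^{O(1)}$. There are four cases.

- For $a\neq b$, this is (4).
- On a one-dimensional block, $\operatorname{ad}_{aa\ell}=-\omega\cdot\ell$ with $\ell\ne0$.
- On a non-resonant two-dimensional block, $\det\operatorname{ad}_{aa\ell}=-(\omega\cdot\ell)^4g_{a\ell}$ and $|g_{a\ell}|\ge\eta/2$.
- On the $(\sigma,\sigma')$ component of a resonant block, $\operatorname{ad}_{aa\ell}$ is multiplication by $\omega\cdot(\frac{\sigma-\sigma'}2\ell_a-\ell)+O(K^2\eta)$. This has modulus at least $K^{-2\tau}/C$.

So there is a linear map $\mathsf G$ with $[\mathcal D+\mathcal N,\mathsf GV]=V^{\rm nr}$. Both $\mathsf G$ and $\mathsf P$ have norm $K^{O(1)}$ with respect to $|\cdot|_K$. Since $\beta$ is large, the contraction principle solves
$$
V=Q-Q\,\mathsf GV+(\mathsf GV)(\mathsf PV),\qquad|V|_K\le2K^{-\beta}.
$$
Put $X=-\mathsf GV$. Then $|X|_K\le K^{O(1)-\beta}$ and
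$$
(\mathcal D+\mathcal N+Q)(1+X)=(1+X)(\mathcal D+\mathcal N+\mathsf PV)+V^>.
$$

Let $U=e^{i\ell_a\cdot\varphi}P_a^++P_a^-$ on resonant blocks, and $U=1$ on the others. It commutes with $\mathcal N$, and $|U^{\pm1}|_{K_+}\le K^{O(1)}$. The operator $U^{-1}(\mathsf PV)U$ is block diagonal and independent of $\varphi$. Write $\Lambda_+=\Lambda(u_{n+1})$ and $R_+=R(u_{n+1})$. The identity in (I2) holds at stage $n+1$ with
$$
\Phi_+=\Phi(1+X)U,\qquad Z_+=Z-\sum_{a\ \rm resonant}(\omega\cdot\ell_a)P_a^++U^{-1}(\mathsf PV)U,
$$
$$
Q_+=U^{-1}(1+X)^{-1}V^>U+\Phi_+^{-1}\Big([\Lambda_+-\Lambda,\Phi_+]+(\Gamma_{K_+}R_+-\Gamma_KR)\Phi_+\Big).
$$
The norms $|\Phi_+^{\pm1}|_{K_+}$ and $|Z_+|_{K_+}$ are at most $K^{O(1)}\le K_+$. We have $|V^>|_{K_+}\le e^{-K/2}$, and $\Phi_+-1$ is $K$-finite. So (I1) and Proposition 4(ii), (iii) give
$$
|Q_+|_{K_+}\le K^{O(1)-M}\le K_+^{-\beta}.
$$
This proves (I2).

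It remains to check (I3). Subtracting $(\omega\cdot\ell_a)P_a^+$ from $\mathcal N_a$ has the effect
$$
c_a\mapsto c_a-\tfrac12\omega\cdot\ell_a,\qquad t_a\mapsto t_a,\qquad Y_a\mapsto\big(1-(1+g)^{-1/2}\big)Y_a .
$$
By (5), the scalar factor is $O(1/K)$ in $C^4$. So $\|Y_a\|_{C^4}$ does not increase. This is the purpose of the dichotomy (3). The other changes of $t_a$ and $Y_a$ come from $U^{-1}(\mathsf PV)U$ and from the change of $\Lambda_a'$. They total at most $K^{-1}\langle a\rangle$. The induction is complete.

## 5. Proof of Theorem 1

Let $\mathcal C_\varepsilon$ be the set of $\lambda$ such that $1/\lambda$ lies in a member of $\mathcal I_n$ for every $n$. It is compact, and its complement has measure at most $C/K_0$. Take $c=1/(\alpha+2)$. Fix $\lambda\in\mathcal C_\varepsilon$ and a nested sequence of these intervals containing $\xi=1/\lambda$.

**(a)** By (I1), $u_n$ converges in $H^s$ to a solution $u$ with $\|u\|_{H^s}\le2K_0^{-M}$.

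Suppose $f\in C^\infty$, and let $\alpha\le\alpha_n\le\alpha_{n+1}$. Run Step 3 with $p=\chi(\alpha_{n+1}+5)$. It improves a residual $K_n^{-\alpha_n}$ to $K_{n+1}^{-\alpha_{n+1}}$, provided $K_n$ exceeds a constant depending on $\alpha_{n+1}$. So we may let $\alpha_n\to\infty$ sufficiently slowly. Then $\|u_{n+1}-u_n\|_{s'}\le C_{s'}K_n^{3s'+7\chi-\alpha_n}$ is summable for every $s'$. Hence $u\in C^\infty$.

**(b)** Index the objects of Step 4 by $n$. Put $\mathcal U_n=U_0\cdots U_{n-1}$ and $\Psi_n=\Phi_n\mathcal U_n^{-1}$. The operator $\mathcal U_n$ is block diagonal, and by induction $|\mathcal U_n^{\pm1}|_{K_n}\le K_n$. Moreover
$$
\Psi_{n+1}=\Psi_n(1+\mathcal U_nX_n\mathcal U_n^{-1}).
$$
The correction is $K_n$-finite. Its norm in $C^1(\mathbb T^d;\mathcal B(H^{-r},H^r))$ is therefore at most $K_n^{O(1)+2r-\beta}\le K_n^{-1}$. So $\Psi_n^{\pm1}-1$ converges in that space to $\Psi^{\pm1}-1=O(1/K_0)$.

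By (I2),
$$
\Psi_n^{-1}(\mathcal D+\Lambda_n+\Gamma_{K_n}R_n)\Psi_n=\mathcal U_n(\mathcal D+\mathcal N_n)\mathcal U_n^{-1}+\mathcal U_nQ_n\mathcal U_n^{-1}.
$$
The first term on the right is block diagonal, and the second tends to zero. After subtracting $\mathcal D+\Lambda_n$, the left side converges in $C^0(\mathbb T^d;\mathcal B(L^2))$. Hence
$$
\Psi^{-1}\big(\mathcal D+\Lambda(u)+R(u)\big)\Psi=\mathcal D+\Lambda(u)+Z_\infty(\varphi),
$$
with $Z_\infty$ bounded, continuous and block diagonal. Together with Proposition 4(v), this gives the splitting. In the odd setting there are no resonant blocks. So $\mathcal U_n=1$, and $Z_\infty=\lim Z_n$ is constant.

**(c)** It suffices to bound the solutions $v$ in a single block, uniformly in time and in the block.

Under (H), the linearized equation is $i\partial_t\mathbf h+E\mathcal S(t)\mathbf h=0$ with $\mathcal S$ symmetric. It conserves $\langle E\mathbf h,\mathbf h\rangle$. The full change of variables $\widetilde{\mathcal W}$ satisfies $\widetilde{\mathcal W}^*E\widetilde{\mathcal W}=E+O(1/K_0)$, and $E=\pm1$ on each block. So the conserved quantity equals $\pm(1+O(1/K_0))\|v\|^2$. Hence $\|v(t)\|\le2\|v(t')\|$ for all $t,t'$.

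Under (P) and (R), the coefficients of the powers of $D$ in $L(u_n)$ satisfy $c(-\varphi,-x)=\overline{c(\varphi,x)}$. That is, they have real Fourier coefficients. Every operation in §3 preserves this property: $\theta_1,\theta_2$ are odd in $(\varphi,x)$, and $D^{-1},\mathcal D^{-1}$ are real multipliers. So $\Lambda_n$ and $R_n$ have real matrix entries. Step 4 preserves real entries as well. Hence the constants $\Lambda_a+(Z_\infty)_a$ are real, and $|v(t)|$ is constant. ∎

## 6. Proof of Proposition 2

Let $\phi\ge0$ be a nonzero even smooth function supported in $(-1,1)$. For $|\varphi_1|\le\pi$ put
$$
g=\sum_{j\ge1}e^{-\sqrt j}\phi(j^3\varphi_1)\sin jx .
$$
Suppose $u\in L^2$ is a response solution. Average it over $\varphi_2,\dots,\varphi_d$, and let $u_j,g_j$ be the coefficients of $e^{ijx}$. With $k=1$ in the first example and $k=2$ in the second, the equation reads
$$
(m_ju_j)'=\frac{\varepsilon\,m_jg_j}{i\lambda\omega_1},\qquad m_j=\exp\Big(-i\frac{j^2+\mathsf m}{\lambda\omega_1}\varphi_1+\frac{\varepsilon j^k}\lambda(\cos\varphi_1-1)\Big).
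$$
Test against a cutoff supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. This gives $|\int m_jg_j|\le Ce^{-c'j}$ for some $c'>0$. But $m_j=1+O(1/j)$ on the support of $g_j$. So $|\int m_jg_j|\ge j^{-3}e^{-\sqrt j}/C$ for large $j$, a contradiction. ∎

## 7. Proof of Theorem 3

Apart from $\mathcal D$ and $\Pi_N$, the notation of this section is independent of the previous ones. Our coefficients will depend only on $\varphi_1,\varphi_2$ and $x$. Averaging over the other angles, we may assume $d=2$. With $D=-i\nabla_x$, the equation is $Lu=\varepsilon g$, where
$$
L=\lambda\mathcal D+|D|^2+\mathsf m+\varepsilon A\cdot D .
$$
This operator is symmetric. Put
$$
h=(\sin\varphi_1,\ \sin\varphi_2,\ 1+\cos\varphi_1+\cos\varphi_2),\qquad
\mathsf h=\begin{pmatrix}h_3&h_1-ih_2\\h_1+ih_2&-h_3\end{pmatrix}.
$$
Then $0<|h|<4$. The map $h/|h|:\mathbb T^2\to S^2$ has degree $\pm1$, because the south pole has the single, nondegenerate preimage $(\pi,\pi)$.

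The positive eigenline of $\mathsf h$ is the pullback of the Hopf bundle, so it has Chern number $\pm1$. Line bundles on $\mathbb T^2$ are classified by this number. Hence there is a smooth unit eigenvector $v^0$ on $\mathbb R\times\mathbb T$ with
$$
v^0(\varphi_1+2\pi,\varphi_2)=e^{\pm i\varphi_2}v^0(\varphi). \tag{8}
$$

For $n\ge20$ put $\nu_n=(1,n)$ and $\nu_n^\perp=(-n,1)$. For integers $j_n$ to be chosen, define
$$
A=(h_3,0)+\sum_{n\ge20}A_n,\qquad
A_n=\frac{2j_n^{1-n}}{|\nu_n|^2}\,\nu_n^\perp\big(h_1\cos(2j_n\nu_n\cdot x)+h_2\sin(2j_n\nu_n\cdot x)\big).
$$
Each term is divergence-free, and $\|A_n\|_{C^{n-2}}\le C_n/j_n$. Let $L_n$ be $L$ with the terms $A_m$, $m>n$, omitted.

**Lemma 5.** Fix $n$ and the $j_m$ with $m<n$. Let $j=j_n$ be large enough, and put $\rho=j^{3n}$. For all $\varepsilon\in[\frac1n,\frac1{20}]$ and $\lambda\in[\frac12,\frac32]$ there is $\psi\in C^\infty(\mathbb T^4)$ with
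$$
\|L_n\psi\|_{L^2}\le\tfrac12\rho^{-n-4},\qquad\max_{|\kappa|\le\rho}|\hat\psi(\kappa)|\ge\rho^{-3}.
$$
Moreover $\|\nabla_x\psi\|_{L^2}$ is bounded independently of $\varepsilon,\lambda$.

*Proof.* Write $\nu=\nu_n$, $k=j^n$ and $M=9n(n+5)$. An $O(\cdot)$ estimate below includes all $\varphi$-derivatives, on bounded sets of $\varphi$. Its constants are independent of $j,\varepsilon,\lambda$.

*1. A gauge transformation.* The field $A'=\sum_{m<n}A_m$ is a trigonometric polynomial with no $x$-frequency in $\mathbb Z\nu$. So $2\nu^\perp\cdot\nabla\phi=-\nu^\perp\cdot A'$ has a real solution $\phi$ with the same frequencies. Conjugation by $e^{i(k\nu^\perp\cdot x+\varepsilon\phi)}$ turns $L_n$ into $\lambda\mathcal D+e_0(\varphi)+H$. Here
$$
e_0=(k^2+j^2)|\nu|^2+\mathsf m-\varepsilon knh_3,\qquad H=H_0+\varepsilon H_1+H_2+H_3,
$$
$$
H_0=2k\nu^\perp\cdot D+|D|^2-j^2|\nu|^2,\qquad H_2=\varepsilon(A'+2\nabla\phi)\cdot D,
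$$
$$
H_1=h_3D_1+2j\big(h_1\cos(2j\nu\cdot x)+h_2\sin(2j\nu\cdot x)\big).
$$
The term $H_3$ is $\varepsilon A_n\cdot D$ plus a multiplication operator of size $O(1)$. The operator $H$ is symmetric and shifts $x$-frequencies by at most $3j|\nu|$.

We first compress $H$ to the frequencies $p\in\mathbb Z^2$ with $|p|\le3(M+3)j|\nu|$. There $H_1,H_2=O(j)$ and $H_3=O(1)$.

*2. An isolated eigenvalue.* Let $\mathcal P$ project onto the frequencies $m\nu$ with $|m|\le2j$. Then $\mathcal PH_2\mathcal P=0$. On all other frequencies of the compression, $|H_0|\ge j^2$.

The operator $H'=\mathcal P(H_0+\varepsilon H_1)\mathcal P$ preserves the span of $e^{\pm ij\nu\cdot x}$, and equals $\varepsilon j\mathsf h$ there. On the rest of the range of $\mathcal P$ we have $|H_0|\ge j$ and $\|\varepsilon \mathcal PH_1\mathcal P\|\le10\varepsilon j\le j/2$. So the remaining spectrum of $H'$ on that range avoids $(-j/2,j/2)$.

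Consequently $(H'-z)^{-1}\mathcal P=O(1/j)$ on the circle with centre and radius $\varepsilon j|h|$. On this circle the Schur complement formula gives
$$
(H-z)^{-1}=(H'-z)^{-1}\mathcal P+O(j^{-2}).
$$
So the Riesz projection $P_0$ of $H$ has rank one. It differs by $O(1/j)$ from the projection onto $v^0$, viewed as a vector in the span of $e^{\pm ij\nu\cdot x}$.

*3. Superadiabatic iteration.* Put $B_{-1}=0$. Let $P_m$ be the Riesz projection of $H+B_{m-1}$ for the same circle, and put $B_m=[\lambda(\mathcal DP_m),P_m]$. Then $B_m$ is self-adjoint and $[B_m,P_m]=\lambda(\mathcal DP_m)$. Therefore
$$
[\lambda\mathcal D+H,P_m]=[B_m-B_{m-1},P_m].
$$
We have $B_0=O(1)$. If $B_m-B_{m-1}=O(j^{-m})$, the resolvent identity gives $P_{m+1}-P_m=O(j^{-m-1})$, and hence $B_{m+1}-B_m=O(j^{-m-1})$.

The unit vector $v=P_Mv^0/\|P_Mv^0\|$ is $O(1)$ and satisfies (8). By the commutator identity,
$$
(\lambda\mathcal D+H)v=e_1v+O(j^{-M}), \tag{9}
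$$
where $e_1=\langle(\lambda\mathcal D+H)v,v\rangle$ is real and $O(j)$.

We now remove the compression. Let $\mathcal Q_m$ project onto $|p|>3mj|\nu|$. By (9),
$$
\mathcal Q_{m+1}v=-H_0^{-1}\mathcal Q_{m+1}(\lambda\mathcal D+H-H_0-e_1)\mathcal Q_mv+O(j^{-M-2}).
$$
Each step gains a factor $1/j$, so $\mathcal Q_{M+2}v=O(j^{-M-1})$. Only this part of $v$ can be sent outside the compression. Thus (9) also holds for the full operator $H$.

*4. Removing the eigenvalue.* Put $e=e_0+e_1$. By (8), $e(\varphi_1+2\pi,\varphi_2)=e(\varphi)\mp\lambda\omega_2$. Since $\omega$ is Diophantine, we can solve $\lambda\omega\cdot\partial_\varphi\theta=e$. The solution is real, is $O(k^2)$, and is the sum of a periodic function and a quadratic polynomial in $\varphi_1$.

Put $w=e^{i(\theta+k\nu^\perp\cdot x+\varepsilon\phi)}v$. Then $\|w(\varphi)\|_{L^2_x}=1$, and
$$
w(\varphi_1+2\pi m,\varphi_2)=e^{\pm im\varphi_2}\zeta_m(\varphi_1)\,w(\varphi),\qquad|\zeta_m|=1. \tag{10}
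$$
The remainder in (9) also obeys (8), so its norm is periodic. Hence $\|L_nw(\varphi)\|_{L^2_x}\le Cj^{-M}$ on all of $\mathbb R\times\mathbb T$.

*5. Periodization.* Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Put $T=\rho^{2n+10}$ and
$$
\psi(\varphi)=\sum_{m\in\mathbb Z}\chi\Big(\frac{\varphi_1+2\pi m}T\Big)\,w(\varphi_1+2\pi m,\varphi_2).
$$
In $L_n\psi$, differentiating the cutoff produces $O(T)$ terms of size $O(1/T)$. By (10) they are mutually orthogonal in $L^2(d\varphi_2\,dx)$. This is where the Chern number is used. Consequently
$$
\|L_n\psi\|_{L^2}\le C(T^{-1/2}+Tj^{-M})\le C\rho^{-n-5}.
$$
Also $\|\psi\|_{L^2}\le CT$ and $\|\nabla_x\psi\|_{L^2}\le CkT$.

Finally let $\psi_0=\chi_0(\varphi_1)w$, where $\chi_0\in C_c^\infty(0,2\pi)$ has integral $1$. We regard $\psi_0$ as a function on $\mathbb T^4$. By (10), $\langle\psi,\psi_0\rangle$ is a fixed nonzero constant. We have $\|\psi_0\|_{H^m}\le C_mk^{2m}$ and $\rho=k^3$. So $\|\Pi_\rho^\perp\psi_0\|_{L^2}\le C_mk^{-m}$ for every $m$.

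It follows that $\|\Pi_\rho\psi\|_{L^2}\ge1/C$. There are $O(\rho^4)$ modes with $|\kappa|\le\rho$, so one of them has $|\hat\psi(\kappa)|\ge\rho^{-2}/C\ge\rho^{-3}$. ∎

**End of the proof.** Choose the $j_n$ inductively, so large that Lemma 5 applies, $\rho_n=j_n^{3n}$ increases, and $\|A_n\|_{C^{n-2}}\le2^{-n}$. We also require
$$
\|A_n\cdot D\psi_m\|_{L^2}\le2^{-n}\rho_m^{-m-4}
$$
for all the test functions $\psi_m$ of the earlier stages $m<n$. This is possible by the last assertion of the lemma. Then $A$ is smooth and $\|L\psi_n\|_{L^2}\le\rho_n^{-n-4}$.

For $\kappa\in\mathbb Z^4$ put $c_\kappa=\rho_n^{-n}$, where $n\ge20$ is the least index with $|\kappa|\le\rho_n$. These weights decay faster than any power of $|\kappa|$. Let
$$
g=\sum_\kappa c_\kappa z_\kappa e^{i\kappa\cdot(\varphi,x)},
$$
with the $z_\kappa$ independent and uniform in the unit disc. Every such $g$ is smooth.

Fix $\varepsilon$, $\lambda$ and an integer $N$, and normalize the measure of $\mathbb T^4$. If $Lu=\varepsilon g$ with $\|u\|_{L^2}\le\varepsilon N$, then for all large $n$
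$$
|\langle g,\psi_n\rangle|=\varepsilon^{-1}|\langle u,L\psi_n\rangle|\le N\rho_n^{-n-4}. \tag{11}
$$
By Lemma 5, some $z_\kappa$ enters $\langle g,\psi_n\rangle$ with a coefficient of modulus at least $\rho_n^{-n-3}$. Conditioning on the other variables, we see that (11) has probability at most $N^2\rho_n^{-2}$, which tends to zero. So for each $(\varepsilon,\lambda)$, almost surely there is no $L^2$ solution.

For each $N$, the set of $(z,\varepsilon,\lambda)$ admitting a solution of norm $\le\varepsilon N$ is closed, by weak compactness. Fubini's theorem therefore applies. For almost every $g$, there is no $L^2$ solution for almost every $(\varepsilon,\lambda)$. ∎
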